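\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\AAinf}{\mathbb{A}_{\mathrm{inf}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\FF}{\mathcal{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rt}{\rightarrow}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
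\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Frobenius structures on local cohomology]{On Frobenius structures on local cohomology modules in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13D45; Secondary 13A35, 14F30}
\keywords{local cohomology, $F$-modules, $p$-torsion, $p$-adic Hodge theory}

\begin{abstract}
Let $R$ be a regular domain of characteristic zero with $R/pR$ regular for every prime $p$, for example $R=\ZZ[X_1,\ldots,X_n]$. We prove that, for every ideal $I$ and every $p$, the classes in $H^i_I(R/pR)$ which lift to $H^i_I(R)$ form an $F$-submodule. More generally, the kernel and cokernel of $p$ on $\FF(R)$ are $F$-finite $F$-modules for every Lyubeznik functor $\FF$. This proves Singh's conjecture on $p$-torsion in local cohomology. We also show that cohomology classes of the structure sheaf on open subsets of $\Spec(R)$ lift to big Witt vectors of any length. The proofs use $p$-adic Hodge theory.
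\end{abstract}

\maketitle

\section{Introduction}
In this paper a ring $R$ is called \emph{unramified} if it is a regular Noetherian domain of characteristic zero and $R/pR$ is regular or zero for every prime number $p$. Examples are polynomial rings over $\ZZ$, domains smooth over $\ZZ$, and unramified regular local rings of mixed characteristic. We write $N[p]$ for the kernel of multiplication by $p$ on a module $N$.

Let $A$ be a regular ring of characteristic $p$. Huneke and Sharp \cite{HuSh} showed that each module $H^i_I(A)$ has
\begin{enumerate}[\rm(i)]
\item finitely many associated primes,
\item finite Bass numbers,
\item injective dimension at most the dimension of its support.
\end{enumerate}
Lyubeznik \cite{Lyu-2} found the structure behind these facts: $H^i_I(A)$ is an \emph{$F$-finite $F$-module}. The same holds for $\FF(A)$, where $\FF$ is any of the iterated local cohomology functors now called Lyubeznik functors; see section two.

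In mixed characteristic one studies $H^i_I(R)$ through the exact sequence
\begin{equation}\label{bock}
0\rt H^i_I(R)/pH^i_I(R)\rt H^i_I(R/pR)\xrightarrow{\ \beta\ }H^{i+1}_I(R)[p]\rt 0 .
\end{equation}
Lyubeznik \cite{Lyu-3} and Bhatt, Blickle, Lyubeznik, Singh and Zhang \cite{BBLSZ} obtained finiteness theorems by viewing \eqref{bock} as a sequence of $D$-modules. The middle term also carries a Frobenius action, but there is no evident reason for this action to respect the sequence. Even if $R$ has a Frobenius lift $\varphi$, that lift sends $H^i_I(R)$ to $H^i_{\varphi(I)}(R)$, and the ideals $I$ and $\varphi(I)$ may define disjoint sets in characteristic zero. Nor is a $D$-submodule of an $F$-module always stable under Frobenius.

We prove that Frobenius does respect the sequence, for every ideal and every prime.

\begin{theorem}\label{main}
Let $R$ be an unramified ring and let $p$ be a prime number.
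\begin{enumerate}[\rm(1)]
\item For every ideal $I$ and every $i$, the image of $H^i_I(R)\rt H^i_I(R/pR)$ is an $F$-submodule. Thus \eqref{bock} is an exact sequence of $F$-finite $F$-modules.
\item For every Lyubeznik functor $\FF$, the modules $\FF(R)/p\FF(R)$ and $\FF(R)[p]$ admit structures of $F$-finite $F$-modules over $R/pR$.
\end{enumerate}
\end{theorem}

Part (1) settles a conjecture of Singh. A relation $f_1g_1+\cdots+f_rg_r=0$ defines a class $c\in H^{r-1}_{(g_1,\ldots,g_r)}(R)$, and hence $p$-torsion classes $\beta(F^e\bar c)$ in $H^r_{(g_1,\ldots,g_r)}(R)$. Singh \cite{Si-1} showed that for the singular hypersurface $ux+vy+wz=0$ over $\ZZ$ this construction gives non-zero $p$-torsion for every $p$. That was the first local cohomology module known to have infinitely many associated primes. He conjectured that over a polynomial ring over $\ZZ$ these classes always vanish \cite{Si-2,Si-3}. Written out, the conjecture is the case $R=\ZZ[X_1,\ldots,X_n]$ of the following statement.

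\begin{corollary}\label{singh}
Let $R$ be an unramified ring and let $f_a,g_a\in R$ satisfy $\sum_{a=1}^r f_ag_a=0$. For every prime power $q=p^e$ there is an integer $k\geq 0$ with
\[
\frac{(f_1g_1)^q+\cdots+(f_rg_r)^q}{p}\,(g_1\cdots g_r)^k\ \in\ (g_1^{q+k},\ldots,g_r^{q+k})R .
\]
\end{corollary}

Singh verified special cases, among them the case where $r=3$ and $f_1,f_2,f_3$ is a regular sequence. For a fixed ideal of $\ZZ[X_1,\ldots,X_n]$, Singh and Walther \cite{SW} proved that the mod $p$ Bockstein maps vanish for almost all $p$. By \cite{BBLSZ}, even $H^{i+1}_I(R)[p]$ vanishes for almost all $p$. So in this setting \ref{main}(1) and \ref{singh} were known outside a finite set of primes depending on the ideal. As far as I know, they were open in general at the primes where torsion occurs.

One may ask whether there is a statement that covers all primes and all their powers at once. For a ring $A$ let $\WW_\ell(A)$ be the multiplicative group $1+tA[t]/(t^{\ell+1})$, that is, the group of big Witt vectors of length $\ell$. Note that $\WW_1(A)=A$.

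\begin{theorem}\label{main-2}
Let $R$ be an unramified ring.
\begin{enumerate}[\rm(1)]
\item Let $g_1,\ldots,g_r\in R$ be non-zero and let $f_a\in R_{g_a}$. There are power series $u_a=1+f_at+\cdots\in R_{g_a}[[t]]$ such that $\prod_a u_a^{m_a}=1$ for all integers $m_1,\ldots,m_r$ with $\sum_a m_af_a=0$.
\item For every open set $V\subseteq\Spec(R)$, every $i$ and every $\ell\geq1$, the map $H^i(V,\WW_{\ell+1}\OO_V)\rt H^i(V,\WW_\ell\OO_V)$ is surjective.
\end{enumerate}
\end{theorem}

If $R$ contains $\QQ$ one takes $u_a=\exp(f_at)$; the theorem provides a substitute without denominators. For $i=1$, part (2) says that infinitesimal deformations of the trivial line bundle on $V$ along $\ZZ[t]/(t^{\ell+1})$ are unobstructed. Theorem \ref{main-2}(1) is false for ramified regular local rings; see \ref{ramified}.

The idea of the proof is as follows. Although $V(I)$ is not stable under a Frobenius lift, Fontaine's thickening of a perfectoid cover of $V(I)$ is. This thickening supplies classes in $H^i_I(R)$, which we call periods, on which Frobenius can be controlled. The main work is to show that periods generate $H^i_I(R)[1/p]$ as a $D$-module. For this we combine Scholze's comparison theorems \cite{Sch-1,Sch-2} with a dimension count in a tower of covers of a torus.

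Several of the ideas have earlier sources. The use of $D$-module length modulo $p$ comes from \cite{Lyu-3,BBLSZ}. Perfectoid covers were related to $D$-modules on the generic fibre, for a different purpose, in \cite{BMP}. The tower of covers of projective space is Scholze's, and generic vanishing is studied through such towers in \cite{BSS}.

The paper is organized as follows. Section two fixes notation and collects the results on $F$-modules, tori and $p$-adic cohomology that we use. Section three contains two lemmas on periods. Theorem \ref{main} and Corollary \ref{singh} are proved in section four, and Theorem \ref{main-2} in section five.

\section{Preliminaries}
We begin with the algebraic notions and then turn to the geometric ones. Fix a prime $p$ and put $U=\QQ_p/\ZZ_p$. Tensor products with $U$ are over $\ZZ_p$.

\begin{s}\label{F-mod}\textit{$F$-modules and Lyubeznik functors:}\\
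Let $A$ be a regular ring of characteristic $p$. An $F$-module is an $A$-module $N$ with a $p$-linear map $F\colon N\rt N$ whose linearization $F^*N\rt N$ is bijective. Since Frobenius is flat, a submodule $N'$ is an $F$-submodule exactly when $A\cdot F(N')=N'$. Each $A_g$ is $F$-finite. The $F$-finite $F$-modules form an abelian category which is closed under $F$-submodules and quotients \cite[\S2]{Lyu-2}.

Suppose $A$ is smooth over $\Fp$. Then $A_g$ has finite length over the ring of differential operators of $A$ \cite[5.8]{Lyu-2}. If a submodule $N'$ of an $F$-module is stable under differential operators, then so is $A\cdot F(N')$; see \cite[\S2]{AMBL}.

For closed sets $Y_2\subseteq Y_1$ there is a long exact sequence relating $H^*_{Y_2}$, $H^*_{Y_1}$ and $H^*_{Y_1\setminus Y_2}$. A \emph{Lyubeznik functor} \cite{Lyu-1} is a finite composite of functors, each of which is a term of such a sequence or the kernel, image or cokernel of one of its maps.
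\end{s}

\begin{s}\label{supports}\textit{Complexes of supports:}\\
Let $X$ be a Noetherian scheme. Consider the additive category of finite formal sums of closed subschemes of $X$, where the group of morphisms from $Z$ to $Z'$ is $\ZZ$ if $Z\subseteq Z'$ and is zero otherwise. A bounded complex in this category is called a \emph{complex of supports}.

A construction which attaches a complex to each closed subscheme, functorially for inclusions, extends to complexes of supports by taking total complexes. Natural quasi-isomorphisms extend as well. We keep the same notation for the extension. Thus for a complex of supports $Z$ we have groups $H^i_Z(-)$, homology and cohomology groups of $Z$, and complexes of sheaves $\OO/\JJ^k$, where $\JJ$ runs through the ideals of the terms of $Z$. On a first reading one may think of $Z$ as a single closed subscheme.
\end{s}

\begin{s}\label{rel}\textit{Modules of relations:}\\
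Let $A$ be a Noetherian ring, let $g_1,\ldots,g_r\in A$ have product $g$, and let $M$ be an $s\times r$ matrix of integers. For an $A$-algebra $A'$ put
\[
K(A')=\ker\Big(M\colon \bigoplus_{a=1}^r A'_{g_a}\rt (A'_g)^s\Big).
\]
We call $K(A)$ a \emph{module of relations}. The functor $K$ commutes with flat base change and filtered colimits. If $A$ is $\ZZ$-torsion-free, then $K(A)/p^mK(A)$ is a submodule of $\bigoplus_a (A/p^mA)_{g_a}$.

The module $A_{g_a}$ is the cone of $R\Gamma_{V(g_a)}(A)\rt A$, and $V(g_a)\subseteq V(g)$. So there is a complex of supports $Z$ with $K(A)=H^0_Z(A)$ and $K(A/p^mA)=H^0_Z(A/p^mA)$. The latter identification respects the action of any Frobenius lift on $A/p^mA$.
\end{s}

\begin{s}\label{operators}\textit{Operators on a torus:}\\
Let $S=\ZZ_p[x_1^{\pm1},\ldots,x_n^{\pm1}]$ with $n\geq 1$, and let $T=\Spec(S)$. Let $D$ be the ring of $\ZZ_p$-linear differential operators on $S$. It is free over $S$ on the divided powers $\partial^{[b]}$. Define $\ZZ_p$-linear maps $\varphi,\psi\colon S\rt S$ by $\varphi(x^a)=x^{pa}$ and $\psi(x^a)=x^{a/p}$, where $x^{a/p}$ means $0$ if $a\notin p\ZZ^n$. We always write $q=p^e$. Then
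\begin{equation}\label{identities}
\psi^e\varphi^e=1,\qquad \sum_{a\in\{0,\ldots,q-1\}^n}x^a\varphi^e\psi^ex^{-a}=1,\qquad \psi^eD\varphi^e\subseteq D.
\end{equation}
The inclusion follows by induction on the order, since $[\psi^e\theta\varphi^e,s]=\psi^e[\theta,\varphi^e(s)]\varphi^e$ for $s\in S$.

The map $\varphi$ is the identity on the topological space $\Spec(S/pS)$. So $\varphi$, $\psi$ and $D$ act on the sheaves attached to $S/p^mS$ and $S\otimes U$. They therefore act on $H^i_Z(S/p^mS)$ and $H^i_Z(S\otimes U)$ for every complex of supports $Z$ on $T$, and \eqref{identities} holds there. Put $Z_e=\varphi^{-e}(Z)$. We have
\begin{equation}\label{pullback}
H^i_{Z_e}(S)=\varphi^{e*}H^i_Z(S)=\bigoplus_{a}x^a\varphi^e\big(H^i_Z(S)\big),\qquad H^i_{Z_e}(S\otimes U)=H^i_Z(S\otimes U).
\end{equation}
\end{s}

\begin{proposition}\label{psi-phi}
Let $N$ be a $D$-submodule of $H^i_Z(S/p^mS)$. If $\psi(N)\subseteq N$ then $\varphi(N)\subseteq N$.
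\end{proposition}
\begin{proof}
Put $N_e=\bigoplus_a x^a\varphi^e(N)$. This is the set of $w$ with $\psi^e(x^{-a}w)\in N$ for all $a$. By \eqref{identities} it is a $D$-submodule, and by hypothesis $N_e\subseteq N_{e+1}$. The $D$-module $H^i_Z(S/p^mS)$ has finite length by \ref{F-mod} and the \v{C}ech complex. Hence $N_e=N_{e+1}$ for some $e$. Applying $\psi^e$ gives $N=N_1$.
\end{proof}

\begin{s}\label{euler}\textit{Euler characteristics on a torus:}\\
Let $C$ be the completion of an algebraic closure of $\QQ_p$, and fix an isomorphism $C\cong\CC$. We use the following theorems of Gabber and Loeser \cite[2.3.2, 5.1.1]{GL}; see \cite{LMW} for complex coefficients. Let $\mathcal G$ be a perverse sheaf on $T(\CC)$ with Euler characteristic $\chi(\mathcal G)$.
\begin{enumerate}[\rm(a)]
\item For all rank one local systems $\mathcal L$ outside a proper Zariski closed subset of the character torus, $H^a(T(\CC),\mathcal G\otimes\mathcal L)$ vanishes for $a\ne0$ and has dimension $\chi(\mathcal G)$ for $a=0$. In particular $\chi(\mathcal G)\geq0$.
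\item If $\mathcal G$ is simple and $\chi(\mathcal G)=0$, then the support of $\mathcal G$ is stable under a subtorus of positive dimension.
\end{enumerate}
By constructibility, the dimensions in (a) are bounded as $\mathcal L$ ranges over all rank one local systems. A proper closed subset of the character torus contains $O(q^{n-1})$ characters of order dividing $q$.

Let $N$ be a $D[1/p]$-subquotient of some $H^i_Z(S[1/p])$. Over $\CC$ it is regular holonomic, and we let $\chi(N)$ be the Euler characteristic of the corresponding perverse sheaf. The de Rham cohomology of $\varphi^{e*}N$ lies in degrees $0,\ldots,n$, and over $\CC$ it splits according to the $q^n$ characters of order dividing $q$. So as $e\rt\infty$,
\begin{equation}\label{growth}
\dim H^n_{\dR}(\varphi^{e*}N)=\chi(N)q^n+O(q^{n-1}),\qquad \dim H^a_{\dR}(\varphi^{e*}N)=O(q^{n-1})\ \ (a\neq n).
\end{equation}
\end{s}

\begin{s}\label{primitive}\textit{The primitive comparison theorem:}\\
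Let $\Ainf=W(\OO_C^\flat)$ and $\xi=p-[p^\flat]$, so that $\Ainf/\xi=\OO_C$. Put
\[
B_k=(\Ainf/\xi^k)[1/p]=B^+_{\dR}/\xi^k,\qquad E=(\Ainf[1/\xi]/\Ainf)\otimes U=H^2_{(p,\xi)}(\Ainf).
\]
The Witt vector Frobenius $\varphi$ preserves the radical of $(p,\xi)$, so it acts bijectively on $E$. We write $\AAinf$, $\BB^+_{\dR}$ and $\BB_k$ for the corresponding period sheaves. All analytic cohomology is taken in the $v$-topology \cite{Sch-3}.

Let $P=\mathbb P^n_{\ZZ_p}\supseteq T$. Extend $\varphi$ to $P$ by raising the homogeneous coordinates $z_0,\ldots,z_n$ to the $p$-th power. For a closed subscheme $Y\subseteq P$ put $Y_e=\varphi^{-e}(Y)$, and let $Y_\infty$ be the diamond $\varprojlim_e Y_{e,C}$.

For $Y'$ proper over $C$, the map
\[
R\Gamma(Y',\Fp)\otimes\OO_C/p\rt R\Gamma(Y',\OO^+/p)
\]
is an almost isomorphism \cite[3.17]{Sch-2}; see \cite[\S2]{He} for the passage from the \'etale topology to the $v$-topology. The statement also holds for $Y'=Y_\infty$, since both sides commute with the limit up to almost isomorphism. For the left side this is \cite[\S14]{Sch-3}. For the right side, take a hypercover of $Y_C$ by affinoid perfectoids. Over each of its terms the tower becomes a tower of affinoid perfectoids \cite[10.11]{BS}, and $\OO^+/p$ is almost acyclic on these.

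Filtering by powers of $p$ and $\xi$, and passing to limits and colimits, we get:
\begin{enumerate}[\rm(a)]
\item $R\Gamma(Y_C,\BB_k)=R\Gamma(Y_C,\QQ_p)\otimes B_k$.
\item The kernel of
\[
H^j(Y_\infty,U)\otimes_{\ZZ_p}(\Ainf[1/\xi]/\Ainf)\rt H^j(Y_\infty,\AAinf\otimes_{\Ainf}E)
\]
is killed by $[p^\flat]$.
\end{enumerate}
Here we use that $\Ainf/\xi^k$ is flat over $\ZZ_p$, and that the modules killed by all $[p^\flat]^{1/p^e}$ are closed under extensions. For the same reason (a) and (b) hold when $Y$ is a complex of supports.
\end{s}

\begin{s}\label{derham}\textit{The de Rham comparison theorem:}\\
Let $Y$ be a complex of supports on $P$. Its algebraic de Rham cohomology $H^j_{\dR}(Y)$ is the cohomology of $R\varprojlim_k R\Gamma(P_{\QQ_p},\Omega^\bullet/\JJ^{k-\bullet}\Omega^\bullet)$. It is finite dimensional, it agrees with singular cohomology over $\CC$, and it is dual to $H^{2n-j}_Y(P_{\QQ_p},\Omega^\bullet)$; see \cite[Chapters II and IV]{Ha}. Projection to degree zero sends $\eta\in H^j_{\dR}(Y)$ to classes
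\[
\eta_k\in H^j(P,\OO/\JJ^k)[1/p].
\]
On $Y_\infty$ the functions $z_a/z_b$ have compatible $p$-power roots. The rule $z_a/z_b\mapsto[(z_a/z_b)^\flat]$ defines a ring map $\iota$ from the inverse image of $\OO_{P_{\QQ_p}}$ to $\BB_k$. It lifts the natural map to $\BB_1=\widehat\OO$, so it kills $\JJ^k$.
\end{s}

\begin{proposition}\label{comparison}
There is a $\QQ_p$-linear map $c\colon H^j_{\dR}(Y)\rt H^j(Y_C,\QQ_p)\otimes B_{\dR}^+$ with the following properties.
\begin{enumerate}[\rm(1)]
\item It induces an isomorphism $H^j_{\dR}(Y)\otimes B_{\dR}\cong H^j(Y_C,\QQ_p)\otimes B_{\dR}$.
\item For all $\eta$ and $k$, the image of $c(\eta)$ in $H^j(Y_\infty,\BB_k)$ is $\iota(\eta_k)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We construct $c$ functorially on the level of complexes, so we may take $Y$ to be a closed subscheme. More generally, let $Y$ be proper over $\QQ_p$ and closed in a smooth variety $X$. Let $u\colon Y_{C,v}\rt X_{\mathrm{Zar}}$ be the natural map of sites. Let $\mathcal I$ be the kernel of $u^{-1}\OO_X\otimes_{\QQ_p}\BB^+_{\dR}\rt\widehat\OO$. Consider the de Rham complex $\mathcal E_k^\bullet$ whose term in degree $a$ is $u^{-1}\Omega^a_X\otimes\BB^+_{\dR}$ modulo $\mathcal I^{k-a}$.

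Locally, choose \'etale coordinates $y_l$ on $X$ and lifts $\tilde y_l\in\BB^+_{\dR}$ of their images in $\widehat\OO$. Then $\mathcal E^0_k=\BB_{\dR}^+[\tau]/(\xi,\tau)^k$ with $\tau_l=y_l-\tilde y_l$. By the formal Poincar\'e lemma, $\BB_k\rt\mathcal E_k^\bullet$ is a quasi-isomorphism. So we get maps
\[
R\Gamma(X,\Omega^\bullet/\JJ^{k-\bullet}\Omega^\bullet)\rt R\Gamma(Y_C,\mathcal E^\bullet_k)\simeq R\Gamma(Y_C,\BB_k)=R\Gamma(Y_C,\QQ_p)\otimes B_k .
\]
Let $c$ be their limit over $k$. It is functorial in the pair $(Y,X)$.

If $Y=X$, this is the map which Scholze proves to be an isomorphism over $B_{\dR}$ \cite[7.11, 8.4]{Sch-1}. In general choose a proper hypercover $X_\bullet\rt Y$ by smooth projective varieties, and use the maps of pairs $(X_\bullet,X_\bullet)\rt(Y,X)$. Both cohomology theories satisfy descent for this hypercover, by comparison with singular cohomology. This proves (1).

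Now let $X=P_{\QQ_p}$. Over $Y_\infty$, the projection $\mathcal E_k^\bullet\rt\mathcal E^0_k$ followed by $\iota\otimes1\colon\mathcal E^0_k\rt\BB_k$ is a left inverse of the quasi-isomorphism $\BB_k\rt\mathcal E_k^\bullet$. This proves (2).
\end{proof}

\section{Two lemmas}
In this section we define periods and show that there are enough of them. Let $Y$ be a complex of supports on $P$. Fix $i$, and put $j=n-i$ and $\omega=\Omega^n_{P/\ZZ_p}$.

\begin{s}\label{sheafQ}
Suppose first that $Y$ is a closed subscheme. Let $V$ be an intersection of standard affine charts of $P$, so that $\OO(V)$ is a monoid algebra. Extend scalars to $\OO_C$, adjoin all $p$-power roots of the monomials, and complete $p$-adically. The result is a perfectoid ring. Among the $p$-torsion-free perfectoid algebras over it in which $\JJ$ vanishes, there is an initial one, which we call $G_Y(V)$. It is obtained by taking the perfectoidization of the quotient by $\JJ$ \cite[7.3]{BS} and dividing by the $p$-power torsion \cite[2.1.3]{CS}.

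Put $A_Y(V)=W(G_Y(V)^\flat)$. The element $\xi$ is a non-zerodivisor on this ring, with quotient $G_Y(V)$. Sending each monomial $s$ to $[s^\flat]$ gives a ring map $\iota\colon\OO(V)\rt A_Y(V)$. It commutes with $\varphi$ and sends $\JJ$ into $(\xi)$.

If $V'\subseteq V$ is obtained by inverting a monomial $s$, then $G_Y(V')$ is the $p$-adic completion of $G_Y(V)[1/s]$, by the universal property. The module $A_Y(V)/(p^m,\xi^k)$ has a finite filtration with quotients $G_Y(V)/p$, so its formation commutes with this localization. It follows that
\[
\Qc_Y(V)=A_Y(V)\otimes_{\Ainf}E
\]
defines a quasi-coherent sheaf on $P$. It is functorial in $Y$. So for a complex of supports we get a complex $\Qc_Y$ of quasi-coherent sheaves, with maps
\[
\epsilon_k\colon \OO/\JJ^k\Lt U\rt\Qc_Y,\qquad s\otimes\lambda\mapsto \iota(s)\lambda/\xi^k .
\]

Let $Y_\infty(V)$ be the open part of $Y_\infty$ lying over the generic fibre of the $p$-adic completion of $V$. These sets cover $Y_\infty$. The universal property gives maps $A_Y(V)\rt\AAinf(Y_\infty(V))$. Taking \v{C}ech complexes we obtain
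\begin{equation}\label{to-v}
H^j(P,\Qc_Y)\rt H^j(Y_\infty,\AAinf\otimes_{\Ainf} E),
\end{equation}
and this map is compatible with the two maps called $\iota$.
\end{s}

\begin{s}\label{periods}
A \emph{period} of $Y$ is a class $\nu\in\Ext^i_P(\OO/\JJ^k,\omega)$, for some $k$, such that
\[
\nu\otimes U\colon\OO/\JJ^k\Lt U\rt\omega\otimes U[i]
\]
factors through $\epsilon_k$ in the derived category. A period has an image in $H^i_Y(P,\omega)$, and hence a \emph{de Rham class} in $H^{n+i}_Y(P_{\QQ_p},\Omega^\bullet)$. It also restricts to an element of $H^i_{Y\cap T}(S)$; here we trivialize $\omega$ on $T$ by $dx_1\cdots dx_n/(x_1\cdots x_n)$.
\end{s}

\begin{lemma}\label{lemma1}
The $\QQ_p$-span of the de Rham classes of the periods of $Y$ has codimension at most $\delta$ in $H^{n+i}_Y(P_{\QQ_p},\Omega^\bullet)$, where $\delta$ is the rank of the cokernel of
\[
\varprojlim_e H_j(Y_e(\CC),\ZZ_p)\rt H_j(Y(\CC),\ZZ_p).
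\]
\end{lemma}
\begin{proof}
The $\ZZ_p$-module $U$ is injective. So for any complex $\mathcal G$ of quasi-coherent sheaves on $P$, Grothendieck duality gives
\[
\Ext^i_P(\mathcal G,\omega\otimes U)=\Hom(H^j(P,\mathcal G),U).
\]
Since $R\Gamma(P,\OO/\JJ^k)$ is a perfect complex of $\ZZ_p$-modules, $\nu\mapsto\nu\otimes U$ identifies $\Ext^i_P(\OO/\JJ^k,\omega)$ with $\Hom(H^j(P,\OO/\JJ^k\Lt U),U)$. Under this identification the periods are exactly the functionals which vanish on the kernel of $H^j(\epsilon_k)$.

Let $\eta\in H^j_{\dR}(Y)$ be orthogonal to the de Rham classes of all periods. We must show that the space of such $\eta$ has dimension at most $\delta$. The pairing of $\eta$ with the de Rham class of $\nu\in\Ext^i_P(\OO/\JJ^k,\omega)$ is, up to sign, the Serre duality pairing of $\eta_k$ with $\nu$. Hence for every $\lambda\in\QQ_p$, the image of $\lambda\eta_k$ in $H^j(P,\OO/\JJ^k\Lt U)$ is killed by all periods. It therefore lies in the kernel of $H^j(\epsilon_k)$.

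Fix $k$. Let $w_\lambda$ be the image of $\lambda c(\eta)$ under
\[
H^j(Y_C,\QQ_p)\otimes_{\ZZ_p}\Ainf/\xi^k\rt H^j(Y_\infty,U)\otimes_{\ZZ_p}\Ainf/\xi^k .
\]
Division by $\xi^k$ embeds the target in $H^j(Y_\infty,U)\otimes_{\ZZ_p}(\Ainf[1/\xi]/\Ainf)$, because $\Ainf[1/\xi]/\xi^{-k}\Ainf$ is flat over $\ZZ_p$. By \ref{comparison}(2), the image of $w_\lambda/\xi^k$ in $H^j(Y_\infty,\AAinf\otimes_{\Ainf} E)$ is the image of $\epsilon_k(\lambda\eta_k)$ under \eqref{to-v}. This is zero. By \ref{primitive}(b), the element $w_\lambda$ is killed by $[p^\flat]$. It is also killed by $\xi^k=(p-[p^\flat])^k$, and so by $p^k$. This holds for every $\lambda$, and $w_\lambda=p^kw_{\lambda/p^k}$. Thus $w_\lambda=0$ for all $\lambda$.

Now let
\[
\gamma\in\varprojlim_eH_j(Y_e(\CC),\ZZ_p)=\Hom(H^j(Y_\infty,U),U),
\]
and let $\gamma_0$ be its image in $H_j(Y(\CC),\ZZ_p)$. Applying $\gamma$ to $w_\lambda$, we see that the element $\lambda\langle\gamma_0,c(\eta)\rangle$ of $B_k$ lies in $\Ainf/\xi^k$ for all $\lambda\in\QQ_p$. As $\Ainf/\xi^k$ is $p$-adically separated, $\langle\gamma_0,c(\eta)\rangle$ is zero in $B_k$. Since $k$ is arbitrary, it is zero in $B^+_{\dR}$.

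So $c(\eta)\in H'\otimes B^+_{\dR}$, where $H'\subseteq H^j(Y_C,\QQ_p)$ is the annihilator of all the $\gamma_0$. We have $\dim H'=\delta$, and the result follows from \ref{comparison}(1).
\end{proof}

We call a complex of supports $Z$ on $T$ \emph{small} if none of its terms contains, over $\CC$, a translate of a subtorus of positive dimension.

\begin{lemma}\label{lemma2}
Suppose that $Z=Y\cap T$ is small. Let $L$ be a $D[1/p]$-submodule of $N=H^i_Z(S[1/p])$. Suppose that, for every $e$, each period of $Y_e$ restricts to an element of $\varphi^{e*}L\subseteq H^i_{Z_e}(S[1/p])$. Then $L=N$.
\end{lemma}
\begin{proof}
We first bound the number $\delta$ of Lemma \ref{lemma1} for $Y_e$. Triangulate $P(\CC)$ so that the terms of $Y$ and the coordinate subspaces are subcomplexes. Put $\Gamma=\ZZ_p^n$. The map $\varphi^e$ is the quotient of $P(\CC)$ by $\Gamma/q\Gamma$, and it is a covering over each torus orbit. So the triangulation lifts to a cell decomposition. The cells over an open simplex $\sigma$ are indexed, compatibly in $e$, by $\Gamma/(q\Gamma+\Gamma_\sigma)$. Here $\Gamma_\sigma$ is the Tate module of the stabilizer of the orbit containing $\sigma$. It is a non-zero direct summand of $\Gamma$ if $\sigma$ lies outside $T(\CC)$. Consequently
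\begin{equation}\label{boundary}
\text{the Betti numbers of } Y_e\setminus T \text{ are } O(q^{n-1}).
\end{equation}

Let $\Lambda=\ZZ_p[[\Gamma]]\cong\ZZ_p[[t_1,\ldots,t_n]]$ and $\Lambda_e=\ZZ_p[\Gamma/q\Gamma]$. The inverse limit $C_\bullet$ of the cellular chain complexes of the $Y_e(\CC)$ is a bounded complex of finitely generated $\Lambda$-modules. The chain complex of $Y_e(\CC)$ is $C_\bullet\otimes_\Lambda\Lambda_e$. Choose a non-zero $h\in\Lambda$ such that the terms, cycles, boundaries and homology of $C_\bullet$ become free after inverting $h$. Then
\[
H_j(C_\bullet)\otimes_\Lambda\Lambda_e\rt H_j(Y_e(\CC),\ZZ_p)
\]
becomes an isomorphism after inverting $h$. The ring $\Lambda_e[1/p]$ is a product of fields. So the rank of the cokernel is at most $b\cdot\operatorname{rank}(\Lambda_e/h\Lambda_e)$, where $b$ is the number of generators of $C_j$. Write $h=p^vh'$ with $h'\notin p\Lambda$. Then
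\[
\operatorname{rank}(\Lambda_e/h\Lambda_e)\leq\dim_{\Fp}\Fp[[t_1,\ldots,t_n]]/(h',t_1^q,\ldots,t_n^q)=O(q^{n-1}).
\]
By Lemma \ref{lemma1}, the periods of $Y_e$ span a subspace of codimension $O(q^{n-1})$ in $H^{n+i}_{Y_e}(P_{\QQ_p},\Omega^\bullet)$.

Next we restrict to the torus. Put $H_e=H^{n+i}_{Z_e}(T_{\QQ_p},\Omega^\bullet)$. The cokernel of the restriction map to $H_e$ embeds in $H^{n+i+1}_{Y_e\setminus T}(P_{\QQ_p},\Omega^\bullet)$, which has dimension $O(q^{n-1})$ by \eqref{boundary}. So the periods span a subspace of codimension $O(q^{n-1})$ in $H_e$. By hypothesis this subspace lies in the image of $\varphi^{e*}L\otimes\omega$. Exact forms map to zero in $H_e$, so this image is a quotient of $H^n_{\dR}(\varphi^{e*}L)$. Now \eqref{growth} gives
\[
\dim H_e\leq\chi(L)q^n+O(q^{n-1}).
\]
On the other hand there is a spectral sequence
\[
H^a_{\dR}\big(\varphi^{e*}H^b_Z(S[1/p])\big)\Longrightarrow H^{a+b}_{Z_e}(T_{\QQ_p},\Omega^\bullet).
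\]
By \eqref{growth}, its terms with $a\neq n$ have dimension $O(q^{n-1})$, and so
\[
\dim H_e=\chi(N)q^n+O(q^{n-1}).
\]
Hence $\chi(N/L)\leq0$. By \ref{euler}(a), every composition factor of $N/L$ over $\CC$ has Euler characteristic zero. As $Z$ is small, \ref{euler}(b) shows that there are no such factors.
\end{proof}

\section{Proof of Theorem \ref{main}}
We treat the torus first, then smooth algebras, and then the general case.

\begin{proposition}\label{torus}
Let $Z$ be a small complex of supports on $T$. For all $i$ and $m$, the image of $H^i_Z(S)\rt H^i_Z(S/p^mS)$ is stable under $\varphi$.
\end{proposition}
\begin{proof}
Put $N=H^i_Z(S[1/p])$ and $H=H^i_Z(S\otimes U)$. Write $w\mapsto\overline w$ for the natural map $N\rt H$, and let $\overline N$ be its image. This is a $D$-submodule of $H$, equal to the kernel of the connecting map $H\rt H^{i+1}_Z(S)$.

Division by $p^m$ gives a map $H^i_Z(S/p^mS)\rt H$. It commutes with $D$, with $\psi$, and with the connecting maps to $H^{i+1}_Z(S)$. So the image of $H^i_Z(S)$ in $H^i_Z(S/p^mS)$ is the preimage of $\overline N$. By \ref{psi-phi} it suffices to prove that $\psi(\overline N)\subseteq\overline N$.

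Let $Y$ be the termwise closure of $Z$ in $P$, and let $J$ run through the ideals of the terms of $Z$. Put $Q=\Qc_Y(T)$. This is a complex of $S$-modules with a semilinear action of $\varphi$. If $y\in E$ is killed by $p^k$ and $\xi^k$, then $1\mapsto1\otimes y$ defines a map of complexes $S/(p^k,J^k)\rt Q$. Given $\alpha\in\Ext^i_S(Q,S\otimes U)$, pull it back along this map to get
\[
\langle\alpha,y\rangle\in\varinjlim_k\Ext^i_S(S/(p^k,J^k),S\otimes U)=H .
\]
Let $\Pi=\Pi(Y)$ be the subgroup of $H$ generated by all $\langle\alpha,y\rangle$. It is an $S$-submodule. We will show that $D\Pi$ is stable under $\psi$ and equals $\overline N$.

\smallskip
\textit{Step 1: $D\Pi$ is stable under $\psi$.}\\
For $\alpha$ as above, let $\alpha'$ be the composite
\[
Q\xrightarrow{\ \varphi\ }\varphi_*Q\xrightarrow{\ \varphi_*\alpha\ }\varphi_*(S\otimes U)[i]\xrightarrow{\ \psi\ }S\otimes U[i].
\]
The action of $\psi$ on $H$ is given by the same formula, with the maps $\varphi\colon S/(p^l,J^l)\rt\varphi_*(S/(p^k,J^k))$, for $l\gg k$, in place of the first arrow. Therefore
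\[
\psi\langle\alpha,y\rangle=\langle\alpha',\varphi^{-1}(y)\rangle ,
\]
and $\psi(\Pi)\subseteq\Pi$. For $\theta\in D$, \eqref{identities} gives $\psi\theta=\sum_a(\psi\theta x^a\varphi)\psi x^{-a}$ with $\psi\theta x^a\varphi\in D$. Hence $\psi(D\Pi)\subseteq D\Pi$.

\smallskip
\textit{Step 2: $D\Pi\subseteq\overline N$.}\\
Write $y=\lambda b/\xi^k$ with $\lambda\in\QQ_p$ and $b\in\Ainf$. Let $\widehat S$ be the $p$-adic completion of $S$. Since $R\Hom_{\ZZ_p}(U,S\otimes U)=\widehat S$, the composite $\alpha\circ(b\epsilon_k)$ is an element
\[
\nu\in\Ext^i_S(S/J^k\Lt U,S\otimes U)=\Ext^i_S(S/J^k,\widehat S)=\Ext^i_S(S/J^k,S)\otimes_S\widehat S .
\]
The map $S/J^k\rt Q$ given by $y$ is the composite of $1\otimes\lambda\colon S/J^k\rt S/J^k\Lt U$ with $b\epsilon_k$. So
\begin{equation}\label{evaluate}
\langle\alpha,y\rangle\ \text{ is the image of }\lambda\nu\text{ in }H .
\end{equation}
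Choose $v$ with $p^v\lambda\in\ZZ_p$. The image of $\lambda\nu$ depends only on $\nu$ modulo $p^v$, so we may replace $\nu$ by an element of $\Ext^i_S(S/J^k,S)$. Thus $\langle\alpha,y\rangle\in\overline N$.

\smallskip
\textit{Step 3: $\overline N\subseteq D\Pi$.}\\
First we check that $\Pi(Y_e)=\Pi(Y)$ under the identification \eqref{pullback}. The $\OO_C$-linear substitution $x^a\mapsto x^{qa}$, for $a\in\ZZ[1/p]^n$, gives an isomorphism $G_Y(T)\cong G_{Y_e}(T)$ on each term. Apply $W((-)^\flat)$ and compose with $\varphi^{-e}$. We get an isomorphism of $S$-algebras $A_Y(T)\cong A_{Y_e}(T)$ which acts on $\Ainf$ by $\varphi^{-e}$. It induces an $S$-linear isomorphism $\Qc_Y(T)\cong\Qc_{Y_e}(T)$ sending $1\otimes y$ to $1\otimes\varphi^{-e}(y)$. This gives the equality.

Now put
\[
L=\{w\in N\mid \overline{\lambda w}\in D\Pi\ \text{ for all }\lambda\in\QQ_p\}.
\]
This is a $D[1/p]$-submodule of $N$. Let $\nu\in H^i_{Z_e}(S)$ be the restriction of a period of $Y_e$. By the definition of a period and \eqref{evaluate} with $b=1$, we have $\overline{\lambda\nu}\in\Pi(Y_e)=\Pi$ for all $\lambda$. Using \eqref{pullback}, write $\nu=\sum_ax^a\varphi^e(\nu_a)$ with $\nu_a\in H^i_Z(S)$. By Step 1,
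\[
\overline{\lambda\nu_a}=\psi^e\big(x^{-a}\,\overline{\lambda\nu}\big)\in\Pi .
\]
So each $\nu_a$ maps into $L$, and $\nu$ maps into $\varphi^{e*}L$. Lemma \ref{lemma2} gives $L=N$. Hence $\overline N\subseteq D\Pi$.
\end{proof}

\begin{proposition}\label{smooth}
Let $A$ be a smooth $\ZZ_p$-algebra, let $Z$ be a complex of supports on $\Spec(A)$, and let $\p$ be a prime of $A$ containing $p$. After inverting an element outside $\p$, the following holds. For every $m$ there is a Frobenius lift $\sigma$ on $A/p^mA$ such that the image of $H^i_Z(A)\rt H^i_Z(A/p^mA)$ is stable under $\sigma$ for all $i$.
\end{proposition}
\begin{proof}
Choose algebra generators $a_1,\ldots,a_d$ of $A$, with $d\geq1$. Replacing $a_l$ by $1+a_l$ if necessary, assume $a_l\notin\p$. Invert all $a_l$ and $a_l+p$. These $n=2d$ units define a closed embedding $\Spec(A)\subseteq T$. A unit of $\CC[z^{\pm1}]$ which remains a unit after adding $p$ is constant. So every morphism from $\mathbb G_{m,\CC}$ to $\Spec(A\otimes\CC)$ is constant, and $Z$ is small as a complex of supports on $T$.

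Choose $h\in S$, not vanishing at $\p$, such that the ideal of $\Spec(A)$ in $S_h$ is generated by elements $y_1,\ldots,y_c$ with $S_h$ smooth over $\ZZ_p[y_1,\ldots,y_c]$. Replace $A$ by $A_h$. Let $N$ be the image of $H^{i+c}_Z(S_h)\rt H^{i+c}_Z(S_h/p^mS_h)$. By \ref{torus} and localization, $N$ is stable under $S_h$, $D$ and $\varphi$.

By smoothness there is a Frobenius lift $\sigma$ on $S_h/p^mS_h$ with $\sigma(y_l)=y_l^p$. It induces a Frobenius lift on $A/p^mA$. On the sheaf attached to $S_h/p^mS_h$, Taylor's formula gives
\[
\sigma=\sum_b\big(\sigma(x)-\varphi(x)\big)^b\,\varphi\circ\partial^{[b]}.
\]
The sum is finite, because $p$ divides each $\sigma(x_l)-\varphi(x_l)$. So $N$ is stable under $\sigma$.

Let $\mathcal H$ be the sheaf on $\Spec(A)$ attached to $H^c_{(y_1,\ldots,y_c)}(S_h)$. Then $H^{i+c}_Z(S_h)=H^i_Z(\mathcal H)$, and likewise modulo $p^m$. Put $y=y_1\cdots y_c$, and define $\kappa\colon\OO_{\Spec(A)}\rt\mathcal H$ by $\kappa(s)=[s/y]$. Modulo $p^m$ we have $\kappa\sigma=y^{p-1}\sigma\kappa$.

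Since $A$ is smooth, the completion of $S_h$ along $(y_1,\ldots,y_c)$ is isomorphic to $A[[y_1,\ldots,y_c]]$. Taking the coefficient of $1/y$ then gives a map of abelian sheaves $\rho\colon\mathcal H\rt\OO_{\Spec(A)}$ with $\rho\kappa=1$. Suppose $w\in H^i_Z(A/p^mA)$ lifts to $H^i_Z(A)$. Then $\kappa(w)\in N$, and
\[
\sigma(w)=\rho\big(y^{p-1}\sigma\kappa(w)\big)\in\rho(N).
\]
Every element of $\rho(N)$ lifts to $H^i_Z(A)$.
\end{proof}

\begin{proposition}\label{relations}
Let $R$ be an unramified ring and let $K(R)\subseteq\bigoplus_aR_{g_a}$ be a module of relations. Then $K(R)/pK(R)$ is an $F$-submodule of $\bigoplus_a(R/pR)_{g_a}$.
\end{proposition}
\begin{proof}
We first prove the statement for a smooth $\ZZ_p$-algebra $A$ in place of $R$. Put $N=K(A)/pK(A)$. The inclusion $F(N)\subseteq N$ can be checked locally at the primes containing $p$. So it follows from \ref{rel} and \ref{smooth}. By \ref{F-mod}, the modules $A\cdot F^e(N)=F^{e*}N$ form a descending chain of $D$-submodules in a module of finite length. This chain stabilizes. As Frobenius is faithfully flat on $A/pA$, we get $A\cdot F(N)=N$.

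The same equality holds for smooth $\ZZ_{(p)}$-algebras, since extending scalars to $\ZZ_p$ does not change $N$. Similarly we may replace $R$ by $R\otimes\ZZ_{(p)}$. This ring is flat over $\ZZ_{(p)}$, and its fibres are regular rings over perfect fields. By Popescu's theorem \cite{Po} it is a filtered colimit of smooth $\ZZ_{(p)}$-algebras. The $g_a$ come from one of these algebras, and the equality $A\cdot F(N)=N$ passes to the colimit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Choose non-zero generators of $I$. The module of $i$-cocycles in the \v{C}ech complex of $R$ is a module of relations. By \ref{relations}, its reduction modulo $p$ is an $F$-submodule of the module of $i$-cocycles for $R/pR$. So its image in $H^i_I(R/pR)$ is an $F$-submodule. The last assertion follows from \ref{F-mod}.

(2) Let $\Bbbk$ be the fraction field of $R$, and consider only modules of relations with all $g_a\neq0$. Call a submodule of $\Bbbk^d$ \emph{admissible} if it is the image of such a module under an integer matrix. Admissible modules are closed under the following operations:
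\begin{itemize}
\item direct sums, and images under integer matrices;
\item localization at an element $f\neq0$, since we may replace each $g_a$ by $fg_a$;
\item forming $X\cap M^{-1}(X')$, for admissible $X,X'$ and an integer matrix $M$.
\end{itemize}
The last holds because a fibre product of modules of relations along integer matrices is again a module of relations.

Let $X'\subseteq X$ be admissible. The local cohomology of $X/X'$ with closed or locally closed supports is computed by \v{C}ech complexes and by cones of the natural maps between them. The terms of these complexes have the form $\bigoplus X_f/\bigoplus X'_f$. Their differentials, and the maps in the long exact sequences, are induced by integer matrices. So each of the operations which make up a Lyubeznik functor sends $X/X'$ to another quotient of two admissible modules. Starting from $R$, we conclude that $\FF(R)\cong X/X'$ with $X'\subseteq X\subseteq\Bbbk^d$ admissible.

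Write $X$ and $X'$ as images of modules of relations $K_0$ and $K'$. Put $K_1=K_0\times_{\Bbbk^d}K'$ and $K_2=\ker(K_1\rt K_0)$. These are modules of relations, and
\[
0\rt K_2\rt K_1\rt K_0\rt\FF(R)\rt0
\]
is exact. The $K_l$ are $\ZZ$-torsion-free. So the complex $K_\bullet/pK_\bullet$ has homology $\FF(R)/p\FF(R)$ in degree $0$ and $\FF(R)[p]$ in degree $1$. Its terms are $F$-finite $F$-modules by \ref{relations}. Its maps are induced by an inclusion and a coordinate projection, so they commute with $F$. The result follows from \ref{F-mod}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{singh}]
Put $g=g_1\cdots g_r$. If $g=0$ take $k=1$. Otherwise put $h_a=g/g_a$ and $w_a=f_a/h_a\in R_{h_a}$, so that $\sum_aw_a=0$. By \ref{relations} there are $s_a\in R_{h_a}$ with $\sum_as_a=0$ and $s_a\equiv w_a^q$ modulo $pR_{h_a}$. Then
\[
\frac{(f_1g_1)^q+\cdots+(f_rg_r)^q}{p\,g^q}=\sum_a\frac{w_a^q-s_a}{p}=\sum_a\frac{b_a}{h_a^{q+k}}
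\]
for some $k\geq0$ and $b_a\in R$. Now multiply by $g^{q+k}$.
\end{proof}

\section{Proof of Theorem \ref{main-2}}
Here we use Proposition \ref{smooth} for all $m$. We need a standard fact about Witt vectors.

\begin{s}\label{dwork}
The \emph{ghost components} $w_1,\ldots,w_\ell$ of $u\in\WW_\ell(A)$ are defined by $tu'/u=\sum_kw_kt^k$. They are additive in $u$, and they determine $u$ when $A$ is $\ZZ$-torsion-free. If $u=\prod_d(1-a_dt^d)^{-1}$, then $w_k=\sum_{d\mid k}d\,a_d^{k/d}$. In particular $w_1$ is the coefficient of $t$ in $u$, and $w_p\equiv w_1^p$ modulo $p$.

Suppose $A$ is a torsion-free $\ZZ_{(p)}$-algebra and $\sigma$ is a Frobenius lift on $A/p^\ell A$. Dwork's lemma says that $(w_1,\ldots,w_\ell)$ comes from $\WW_\ell(A)$ if and only if
\[
w_k\equiv\sigma(w_{k/p})\pmod{p^{v_p(k)}}\qquad\text{for all }k\leq\ell\text{ divisible by }p .
\]
Indeed one solves for the $a_k$ successively, using that $\sigma(w_{k/p})\equiv\sum_{d\mid k,\,d<k}d\,a_d^{k/d}$ modulo $p^{v_p(k)}$.
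\end{s}

\begin{proof}[Proof of Theorem \ref{main-2}]
Take $g_1,\ldots,g_r$ and $M$ as in \ref{rel}. For a ring $A$ in which the $g_a$ are given, put
\[
K_\ell(A)=\ker\Big(M\colon\bigoplus_a\WW_\ell(A_{g_a})\rt\WW_\ell(A_g)^s\Big).
\]
We claim that $K_\ell(R)\rt K_{\ell-1}(R)$ is surjective for all $\ell\geq2$.

The kernel of $\WW_\ell\rt\WW_{\ell-1}$ is the additive group. So the obstruction to lifting $u\in K_{\ell-1}(A)$ is an element of the $A$-module
\[
\operatorname{coker}\Big(M\colon\bigoplus_aA_{g_a}\rt(A_g)^s\Big).
\]
This module and the obstruction are compatible with base change. Thus the vanishing of the obstruction can be checked locally, and after a faithfully flat extension. It vanishes over $\QQ$-algebras, where the ghost map is an isomorphism.

It therefore suffices to treat $R\otimes\ZZ_{(p)}$ for each $p$. By Popescu's theorem, the $g_a$ and $u$ come from a smooth $\ZZ_{(p)}$-algebra. Extend scalars to $\ZZ_p$ and work near a prime containing $p$. We are reduced to a smooth $\ZZ_p$-algebra $A$ for which the conclusion of \ref{smooth} holds with $m=\ell$ and with $Z$ as in \ref{rel}.

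The ghost components $w_1,\ldots,w_{\ell-1}$ of $u$ lie in $K(A)$. If $p\nmid\ell$, put $w_\ell=0$. If $p\mid\ell$, use \ref{smooth} to choose $w_\ell\in K(A)$ with $w_\ell\equiv\sigma(w_{\ell/p})$ modulo $p^\ell$. By \ref{dwork}, the vector $(w_1,\ldots,w_\ell)$ defines a lift of $u$ to $\bigoplus_a\WW_\ell(A_{g_a})$. This lift lies in $K_\ell(A)$, because its ghost components lie in $K(A)$. The claim follows.

For (1), take the rows of $M$ to generate the group of integer relations among the $f_a$. Then $(1+f_at)_a\in K_1(R)$. Lift it successively to each $K_\ell(R)$ and pass to the limit.

For (2), cover $V$ by finitely many non-empty principal open sets. The sheaf $\WW_\ell\OO_V$ is an iterated extension of copies of $\OO_V$, so the \v{C}ech complex of this cover computes its cohomology. The group of $i$-cocycles is $K_\ell(R)$ for suitable $g_a$ and $M$ not depending on $\ell$. So every cocycle lifts.
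\end{proof}

\begin{remark}\label{ramified}
Theorem \ref{main-2}(1) fails for the ramified regular local ring
\[
R=\ZZ_p[[v,w,x,y]]/(p-vx-wy).
\]
The same quadric occurs in Ma's recent example of infinite Bass numbers \cite{Ma}.

Put $f_1=v/y\in R_y$, $f_2=w/x\in R_x$ and $f_3=1/(xy)\in R_{xy}$. Then $f_1+f_2=pf_3$. Suppose series $u_1,u_2,u_3$ as in the theorem exist, and let $s_a$ be the $p$-th ghost component of $u_a$. Then $s_1+s_2=ps_3$, and $s_a\equiv f_a^p$ modulo $p$ in the respective rings. Since $f_2^p\equiv(-f_1)^p$ modulo $p^2R_{xy}$, we have $(f_1^p+f_2^p)/p\in R_y+pR_{xy}$. It follows that
\[
(xy)^{-p}\in R_x+R_y+pR_{xy}.
\]
Setting $v=w=0$, we find that $(xy)^{-p}$ is zero in $H^2_{(x,y)}(\Fp[[x,y]])$. This is a contradiction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMBL} J.~\`Alvarez Montaner, M.~Blickle and G.~Lyubeznik, \emph{Generators of $D$-modules in positive characteristic}, Math. Res. Lett. 12 (2005), 459--473.

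\bibitem{BBLSZ} B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~K.~Singh and W.~Zhang, \emph{Local cohomology modules of a smooth $\ZZ$-algebra have finitely many associated primes}, Invent. Math. 197 (2014), 509--519.

\bibitem{BMP} B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron and J.~Witaszek, \emph{Test ideals in mixed characteristic: a unified theory up to perturbation}, arXiv:2401.00615.

\bibitem{BSS} B.~Bhatt, C.~Schnell and P.~Scholze, \emph{Vanishing theorems for perverse sheaves on abelian varieties, revisited}, Selecta Math. 24 (2018), 63--84.

\bibitem{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022), 1135--1275.

\bibitem{CS} K.~\v{C}esnavi\v{c}ius and P.~Scholze, \emph{Purity for flat cohomology}, Ann. of Math. 199 (2024), 51--180.

\bibitem{GL} O.~Gabber and F.~Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996), 501--606.

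\bibitem{Ha} R.~Hartshorne, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES 45 (1975), 5--99.

\bibitem{He} B.~Heuer, \emph{The primitive comparison theorem in characteristic $p$}, arXiv:2402.00836.

\bibitem{HuSh} C.~Huneke and R.~Y.~Sharp, \emph{Bass numbers of local cohomology modules}, Trans. Amer. Math. Soc. 339 (1993), 765--779.

\bibitem{LMW} Y.~Liu, L.~Maxim and B.~Wang, \emph{Perverse sheaves on semi-abelian varieties}, Selecta Math. 27 (2021).

\bibitem{Lyu-1} G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. 113 (1993), 41--55.

\bibitem{Lyu-2} G.~Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. 491 (1997), 65--130.

\bibitem{Lyu-3} G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules for regular local rings of mixed characteristic: the unramified case}, Comm. Algebra 28 (2000), 5867--5882.

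\bibitem{Ma} L.~Ma, \emph{Infinitely many associated primes of local cohomology modules of ramified regular local rings}, arXiv:2604.10964.

\bibitem{Po} D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986), 85--115.

\bibitem{Sch-1} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013), e1; corrigendum, ibid. 4 (2016), e6.

\bibitem{Sch-2} P.~Scholze, \emph{Perfectoid spaces: a survey}, Current Developments in Mathematics 2012, Int. Press, 2013, 193--227.

\bibitem{Sch-3} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem{Si-1} A.~K.~Singh, \emph{$p$-torsion elements in local cohomology modules}, Math. Res. Lett. 7 (2000), 165--176.

\bibitem{Si-2} A.~K.~Singh, \emph{$p$-torsion elements in local cohomology modules. II}, Local cohomology and its applications (Guanajuato, 1999), Lecture Notes in Pure and Appl. Math. 226, Dekker, 2002, 155--167.

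\bibitem{Si-3} A.~K.~Singh, \emph{Associated primes of local cohomology modules}, arXiv:math/0406356.

\bibitem{SW} A.~K.~Singh and U.~Walther, \emph{Bockstein homomorphisms in local cohomology}, J. Reine Angew. Math. 655 (2011), 147--164.

\end{thebibliography}

\end{document}
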